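\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mld}{M^{\mathrm{ld}}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PD}{\mathrm{PD}}

\begin{document}

\title{Determinacy from Ladder Mice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal mouse for determinacy at the first pointclass beyond the
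projective sets. This pointclass, $\Sigma^1_\omega$, consists of the
effective countable unions of projective sets. We prove in $\ZFC$ that if
there is a ladder mouse over a real $z$, then all $\Sigma^1_\omega(z)$ games
are determined. The best earlier hypothesis, due to Aguilera, M\"uller and
Schlicht, is strictly stronger. Ours cannot be lowered: a projectively correct
level of $M_\omega$ which models $\ZFC$ satisfies $\Sigma^1_\omega$
determinacy exactly when it contains the least ladder mouse.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Our subject is the correspondence between determinacy and mice, just past the
projective hierarchy. We first recall what is known there.

For the projective sets themselves the correspondence is exact. See
\cite{Ne} and \cite{MSW}.

\begin{theorem}[Martin, Harrington, Woodin, Neeman]\label{old1}
Let $n\ge0$. All $\boldsymbol\Pi^1_{n+1}$ games are determined iff
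$M_n^\sharp(x)$ exists and is $\omega_1$-iterable for every real $x$.
\end{theorem}

A countable union of projective sets need not be projective, and
Theorem~\ref{old1} says nothing about it. The best result which covers such
unions is Theorem~5.4 of \cite{AMS}.

\begin{theorem}[Aguilera, M\"uller, Schlicht]\label{old2}
Suppose that over every real there is a mouse of class $S_{\omega+1}$. Then
every set in the $\sigma$-algebra generated by the projective sets is
determined.
\end{theorem}

A mouse $M$ of class $S_{\omega+1}$ has a single cardinal $\delta$ which is
Woodin in $M_n^\sharp(M|\delta)$ for all $n$ at once. This is far more than
Projective Determinacy ($\PD$) provides, and many mice lie between the
hypotheses of the two theorems. To our knowledge, no optimal hypothesis has
been found for any pointclass in this interval. We solve the problem for the
first one, the class $\Sigma^1_\omega$ of effective countable unions of
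projective sets.

The answer comes from an idea of Rudominer \cite{Ru1}. He saw that the single
cardinal $\delta$ can be replaced by a \emph{ladder}
$\delta_0<\delta_1<\cdots$, in which $\delta_n$ is a cardinal of $M$ but is
Woodin only in $M_n^\sharp(M|\delta_n)$. A real can be made generic at each
rung, and the $n$th rung then answers questions at the $n$th projective level.
In \cite{Ru1} ladders are used to compute the truth of formulas, with
determinacy as a hypothesis. We use them to build winning strategies.

\begin{theorem}\label{mainA}
Suppose there is a ladder mouse over the real $z$. Then every
$\Sigma^1_\omega(z)$ game is determined. So if there is a ladder mouse over
every real, every countable union of projective sets is determined.
\end{theorem}

The hypothesis is optimal. Write $\Mld$ for the least sound ladder mouse.

\begin{theorem}\label{mainB}
Assume there are $\omega$ Woodin cardinals with a measurable cardinal above
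them. Let $P\lhd M_\omega|\omega_1^{M_\omega}$ be a projectively correct model
of $\ZFC$. Then $P$ satisfies $\Sigma^1_\omega$ determinacy iff $\Mld\lhd P$.
\end{theorem}

Two things are not proved here. We show optimality by showing that determinacy
fails in the smaller mice; we do not prove the converse of
Theorem~\ref{mainA} in $\ZFC$. We also do not find the strength of the whole
$\sigma$-algebra in Theorem~\ref{old2}.

The plan of the proof explains the order of the sections. Suppose player II
wants to land in $\bigcap_nB_n$, with each $B_n$ projective. In
Section~\ref{sec:nodes} we approximate a winning strategy for II by strategies
which secure finitely many of the $B_n$. An infinite chain of approximations
converges to a winning strategy. If there is no such chain, we would like to
build a strategy for I by recursion. One step of the recursion merges
uncountably many strategies, and $\PD$ can do this if they are supplied by a
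\emph{projective} set. In Section~\ref{sec:cert} we record such a recursion in
a real, called a certificate. In Section~\ref{sec:choice} we show that one rung
of a ladder supplies the projective set for one step. After we collapse that
rung, what remains is still a ladder. Section~\ref{sec:concl} contains the
proofs of the two theorems.

Besides the ladder, we borrow the following. The comparison of strategies in
Section~\ref{sec:nodes} is that of Moschovakis's periodicity theorems
\cite{Mo}. The simulation of ordinal moves by auxiliary integer moves is in
the spirit of Harrington and Kechris \cite{HK}. The use of a lemma of Hjorth to
pass from a generic over a rung to a generic over the whole mouse is Woodin's
idea; see \cite{Ru2}. Our recursion along the rungs is modeled on
Schlutzenberg's prewitnesses \cite{Sch}. The papers \cite{Ru2} and \cite{Sch}
assume more determinacy than we are trying to prove. Under their hypotheses
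they should give another route to the positive half of Theorem~\ref{mainB},
but they do not give Theorem~\ref{mainA}. The negative half of
Theorem~\ref{mainB} is a short application of the comparison theorem of
\cite{Ru1}.

\section{Prerequisites}\label{sec:prereq}

We work in $\ZFC$. This section collects the known results that we use.

\medskip
\noindent\textbf{Projective Sets}
\medskip

A real is an element of $\R=\omega^\omega$. A set is $\Pi^1_\omega(z)$ iff it
has the form $\bigcap_nB_n$, where $B_n$ is $\Pi^1_{2n+1}(z)$ and the sequence
of indices is recursive in $z$. The complements of these sets form
$\Sigma^1_\omega(z)$. The lightface class $\Pi^1_\omega$ is the same as
$\Pi_1(J_2(\R))$ on sets of reals \cite[\S2]{Ru2}. A transitive model $N$ is
\emph{projectively correct} iff $V_{\omega+1}\cap N\prec V_{\omega+1}$.

Under $\PD$, every $\Pi^1_{2n+1}(z)$ set has a $\Pi^1_{2n+1}(z)$ scale,
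uniformly in $n$ and the index \cite[6C]{Mo}. Call $f:\R\to\R$
\emph{Lipschitz} iff $f(a)\res k$ depends only on $a\res k$. Call it a
\emph{contraction} iff $f(a)\res(k+1)$ depends only on $a\res k$. Given
contractions $g_k$, there are reals $a_k$ with $a_k=g_k(a_{k+1})$ for all $k$:
define all the $a_k\res j$ together, by induction on $j$.

\begin{lemma}[Martin, Moschovakis]\label{period}
Assume $\PD$. Let $\varphi$ be a norm on $C\subseteq\R$ whose prewellorder is
projective. For continuous $p,q:\R\to C$, put $q\le p$ iff for some Lipschitz
$f$ we have $\varphi(q(a))\le\varphi(p(f(a)))$ for all $a$. Then $\le$ is a
prewellorder.
\end{lemma}

\begin{proof}
It is reflexive and transitive. If $q\not\le p$, then $\PD$ gives a contraction
$g$ with $\varphi(q(g(a)))>\varphi(p(a))$ for all $a$, and so $p\le q$. Suppose
$p_k\not\le p_{k+1}$ for all $k$, with corresponding contractions $g_k$. If
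$a_k=g_k(a_{k+1})$, then the ordinals $\varphi(p_k(a_k))$ decrease forever.
\end{proof}

An equivalence relation on $\R$ is \emph{thin} iff there is no perfect set of
pairwise inequivalent reals.

\begin{lemma}[Hjorth \cite{Hj}; see {\cite[\S5]{Ru2}}]\label{hjorth}
Let $Q$ be a countable transitive model of $\ZFC$ and $\delta\in Q$ an
infinite ordinal. Let $E$ be a thin equivalence relation whose definition, with
parameters in $Q$, is absolute between $V$ and all
$\Col(\omega,\delta)$-generic extensions of $Q$. Then any two such extensions
meet the same $E$-classes.
\end{lemma}

\begin{proof}
Let $\dot d$ name a real. Call a condition $p$ good iff $(p,p)$ forces that the
left and right interpretations of $\dot d$ are equivalent. If nothing below
some condition were good, a fusion argument would give a perfect set of
mutually generic filters interpreting $\dot d$ as inequivalent reals. So the
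good conditions are dense.

Let $g_0,g_1$ be generic, and let $p\in g_0$ be good. Change $g_1$ finitely to
get $g_2\ni p$, and take $g_3\ni p$ generic over both $Q[g_0]$ and $Q[g_2]$.
Then $\dot d^{g_0}\mathrel E\dot d^{g_3}\mathrel E\dot d^{g_2}$, and
$\dot d^{g_2}\in Q[g_1]$.
\end{proof}

\medskip
\noindent\textbf{Mice}
\medskip

Premice are those of \cite{MiSt}, built over a real. A \emph{mouse} is a
countable, tame premouse which is $(0,\omega_1,\omega_1+1)$-iterable. A
premouse is \emph{$n$-small above $\gamma$} iff it has no active level with $n$
Woodin cardinals between $\gamma$ and the critical point of the last extender.
An ordinal $\eta$ is a \emph{strong cutpoint} iff no extender $E$ on the
sequence has $\crit(E)\le\eta\le\lh(E)$. The following facts are standard; see
\cite{St1}, \cite{St2}, \cite{Ne} and \cite{MSW}.

\begin{itemize}
\item[(F1)] Initial segments of mice are mice. So are countable non-dropping
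iterates by the iteration strategy, and collapses of elementary submodels. If
$\eta$ is a cardinal and a strong cutpoint of a mouse $M$, and
$h\subseteq\Col(\omega,\eta)$ is $M$-generic, then $M[h]$ can be rearranged as
a mouse over a real. Its extenders are the extensions of those of $M$
above~$\eta$.

\item[(F2)] Suppose that for each $n$ there is a mouse which is not $n$-small.
Then $\PD$ holds. Also $M_n^\sharp(a)$ exists for every real or countable
premouse $a$, and the map $a\mapsto M_n^\sharp(a)$ is projective in the codes.
Every sound $n$-small mouse over $a$ which projects to $a$ is an initial
segment of $M_n^\sharp(a)$.

\item[(F3)] For a real $w$, the mouse $M_n^\sharp(w)$ is $\Sigma^1_n$-correct.

\item[(F4)] Let $b\ne c$ be cofinal wellfounded branches of a normal tree
$\cT$. Then $\delta(\cT)$ is Woodin with respect to all functions in
$M^\cT_b\cap M^\cT_c$, as witnessed by extenders of the common part model
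$M(\cT)$ \cite[Theorem 6.10]{St2}.
\end{itemize}

Call a premouse \emph{rich} iff for every $n$ and every one of its ordinals
$\gamma$, it has a proper initial segment which is not $n$-small above
$\gamma$. \emph{A rich mouse is projectively correct.} Indeed, each of its
reals lies in a level $R$ projecting to $\omega$, and the first level which is
not $n$-small above $R$ is $M_n^\sharp(R)$. By (F3) and the Tarski--Vaught
test, the claim follows.

\begin{definition}
An ordinal $\delta$ is \emph{$n$-Woodin} in $M$ iff $\delta$ is a cardinal of
$M$, and $\delta$ is Woodin in some proper initial segment of $M$ which is not
$n$-small above $\delta$. A \emph{ladder premouse} is a premouse in which, for
every $n$, the $n$-Woodin cardinals are cofinal. A \emph{ladder mouse} is a
ladder premouse which is a mouse.
\end{definition}

These are the cofinal ladder mice of \cite{Ru2}, up to the indexing of the
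rungs. In the language of \cite[\S6]{Ru1}, a mouse has no ladder premouse as an
initial segment iff it is $(2,1)$-petite.

Parts (a) and (b) of the next lemma are reflection lemmas from
\cite[\S3]{Ru1}, and part (c) is \cite[Lemma 4.2]{Ru1}. They are stated there
for realizable premice, but the proofs use only condensation and iterability.

\begin{lemma}[Rudominer]\label{rud}
Let $M$ be a mouse.
\begin{itemize}
\item[(a)] Let $\theta$ be a limit cardinal of $M$ and $\gamma<\theta$. If some
proper initial segment of $M$ is not $n$-small above $\gamma$, then the same is
true of some proper initial segment of $M|\theta$.
\item[(b)] Below any $(n+1)$-Woodin cardinal of $M$ there are cofinally many
$n$-Woodin cardinals.
\item[(c)] Let $\delta$ be a cardinal of $M$ which is Woodin in $Q\lhd M$, and
let $d\in\R$. There is a countable normal tree on $M$, by its iteration
strategy, which has no drops, uses only extenders below the images of
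$\delta$, and has the following property. If $i$ is its iteration map, then
$d\in i(Q)[g]$ for some $i(Q)$-generic $g\subseteq\Col(\omega,i(\delta))$.
\end{itemize}
\end{lemma}

The real $d$ in (c) is generic only over $i(Q)$, not over the whole iterate.
Lemma~\ref{hjorth} will make up for this.

\section{Approximate Strategies}\label{sec:nodes}

In this section and the next we assume $\PD$. Fix a real $z$ and a
$\Pi^1_\omega(z)$ set $B=\bigcap_nB_n$. Let $G$ be the game on $\omega$ which
II wins iff the play is in $B$. It is enough to study such games, since a dummy
first move interchanges the players.

Let $\langle\psi^n_i\mid i<\omega\rangle$ be the usual scale on $B_n$. List
$\omega\times\omega$ recursively as $\langle(n_j,i_j)\mid j<\omega\rangle$,
with $n_j\le j$. Put
\[
C_m=\bigcap_{n<m}B_n,\qquad
\varphi_m(x)=\langle\psi^{n_j}_{i_j}(x)\mid j<m\rangle\quad\text{for }x\in C_m.
\]
Ordering the tuples lexicographically, we regard $\varphi_m$ as a norm on
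$C_m$. Its prewellorder is projective. Note that $C_0=\R$.

\begin{lemma}\label{limit}
Suppose $l_0<l_1<\cdots$, $x_k\in C_{l_k}$, $x_k\to x$, and
$\varphi_{l_k}(x_{k+1})\le\varphi_{l_k}(x_k)$ for all $k$. Then $x\in B$.
\end{lemma}

\begin{proof}
Fix $l$. Once $l_k\ge l$, passing to initial segments of the tuples gives
$\varphi_l(x_{k+1})\le\varphi_l(x_k)$. So $\varphi_l(x_k)$ is eventually
constant. Thus every $\psi^n_i(x_k)$ is eventually constant, and $x\in B_n$ for
every $n$.
\end{proof}

List $\omega^{<\omega}$ recursively as $u_0,u_1,\dots$, with each sequence
after its proper initial segments. If $\tau$ is a strategy for II, let
$a*\tau$ be the play in which I plays $a$ and II follows $\tau$. Two strategies
\emph{agree on $u$} iff they make the same replies when I plays the finite
sequence $u$.

\begin{definition}
An \emph{$m$-node} is a strategy $\tau$ for II such that $a*\tau\in C_m$ for
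all $a$. We regard $m$ as part of the node. For $m$-nodes $\tau',\tau$ and
$l<m$, put $\tau'\le_l\tau$ iff there is a Lipschitz $f$ such that for all $a$,
\[
\varphi_l\bigl((u_l\cat a)*\tau'\bigr)\le
\varphi_l\bigl((u_l\cat f(a))*\tau\bigr).
\]
Put $\tau'\preceq_m\tau$ iff for all $l<m$, the two strategies agree on $u_l$
and $\tau'\le_l\tau$. Put $\tau'\equiv_m\tau$ iff $\tau'\preceq_m\tau$ and
$\tau\preceq_m\tau'$.

A \emph{successor} of the $m$-node $\tau$ is an $(m+1)$-node $\tau'$ such that
$\tau'\preceq_m\tau$. Fix a recursive $0$-node $\tau_0$. A \emph{chain} is a
sequence $\tau_0,\tau_1,\dots$ in which each term is followed by one of its
successors.
\end{definition}

For fixed $m$ these notions are projective in $z$. The set of successors of an
$m$-node is closed under $\equiv_{m+1}$. We extend $\equiv_m$ to $\R$ by
putting all reals which do not code $m$-nodes into one class.

\emph{The relation $\equiv_m$ is thin.} For by Lemma~\ref{period}, the class of
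a node is determined by finitely many integers and by its ranks in finitely
many projective prewellorders. A perfect set of inequivalent nodes would thus
have a projective wellorder, which is impossible under $\PD$.

\begin{lemma}\label{chain}
If there is a chain, then II has a winning strategy in $G$.
\end{lemma}

\begin{proof}
Let $\langle\tau_m\mid m<\omega\rangle$ be a chain. If $l<m\le m'$, then
$\tau_{m'}\le_l\tau_m$ and these strategies agree on $u_l$. So there is a
strategy $\tau^*$ which agrees with $\tau_{l+1}$ on $u_l$, for every $l$.

Fix $a\in\R$. Let $l_k$ be the index of $a\res k$, and put
$\rho_k=\tau_{l_k+1}$. The $l_k$ increase, so $\rho_{k+1}\le_{l_k}\rho_k$, say
by way of $f_k$. Each map $b\mapsto f_k(\langle a(k)\rangle\cat b)$ is a
contraction. So there are reals $b_k$ such that
$b_k=f_k(\langle a(k)\rangle\cat b_{k+1})$ for all $k$. Put
\[
x_k=\bigl((a\res k)\cat b_k\bigr)*\rho_k .
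\]
Then $x_k\in C_{l_k}$, and $\varphi_{l_k}(x_{k+1})\le\varphi_{l_k}(x_k)$ by the
choice of $f_k$. As $\rho_k$ agrees with $\tau^*$ on $a\res k$, the $x_k$
converge to $a*\tau^*$. By Lemma~\ref{limit}, $a*\tau^*\in B$.
\end{proof}

We next attach to each node a game in which II has to demonstrate, while she
plays, that she stays below that node.

\begin{definition}
An \emph{$m$-run} is played as follows. In round $k$, player I plays $a(k)$,
and II replies with $b(k)$ and with integers $e_l(k)$ for $l<m$. The
\emph{outcome} is $x=\langle a(0),b(0),a(1),b(1),\dots\rangle$. For $l<m$, let
$a_l$ be the real which begins with $u_l$ and has $a_l(k)=e_l(k)$ for
$k\ge\lh(u_l)$.

The run \emph{obeys} the $m$-node $\tau$ iff $x\in C_m$ and, for every $l<m$
with $u_l\subseteq a$:
\begin{itemize}
\item[(i)] $b\res\lh(u_l)$ is the sequence of replies of $\tau$ to $u_l$, and
\item[(ii)] $\varphi_l(x)\le\varphi_l(a_l*\tau)$.
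\end{itemize}
In the game $\Gamma(\tau)$ the players produce an $m$-run, and II wins iff it
obeys $\tau$ and $x\in B$.
\end{definition}

Thus $\Gamma(\tau_0)=G$. A rule for playing the $e_l(k)$ is the same thing as a
Lipschitz function for each $l$. So for $m$-nodes $\tau',\tau$ we have:
\begin{itemize}
\item[$(*)$] $\tau'\preceq_m\tau$ iff $\tau'$ can be supplemented with a rule
for the moves $e_l(k)$ so that every resulting $m$-run obeys $\tau$.
\end{itemize}

\begin{definition}
Let $\tau$ be an $m$-node. Let $U$ be a set of pairs $(\tau',\sigma')$, where
$\tau'$ is an $(m+1)$-node and $\sigma'$ is a strategy for I for $(m+1)$-runs.
In the game $\Gamma(\tau,U)$ the players produce an $m$-run, with outcome $x$.
Player I wins iff one of the following holds.
\begin{itemize}
\item[(1)] The run does not obey $\tau$.
\item[(2)] $x\notin C_{m+1}$.
\item[(3)] For some $(\tau',\sigma')\in U$ there is an $(m+1)$-run which is
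consistent with $\sigma'$, obeys $\tau'$, and has the same outcome $x$.
\end{itemize}
\end{definition}

The set $B$ does not occur in this definition. \emph{If $U$ is projective, then
$\Gamma(\tau,U)$ is a projective game.} The next lemma is the merging step
mentioned in the introduction.

\begin{lemma}\label{merge}
Let $\tau$ and $U$ be as above.
\begin{itemize}
\item[(a)] Suppose $\sigma'$ wins $\Gamma(\tau')$ whenever
$(\tau',\sigma')\in U$. Then every winning strategy for I in $\Gamma(\tau,U)$
also wins $\Gamma(\tau)$.
\item[(b)] Suppose that for each successor $\tau''$ of $\tau$ there is
$(\tau',\sigma')\in U$ with $\tau''\equiv_{m+1}\tau'$. Then II has no winning
strategy in $\Gamma(\tau,U)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition (2) implies $x\notin B$. So does (3), since a run which obeys
$\tau'$ can be won by I in $\Gamma(\tau')$ only if $x\notin B$.

(b) Suppose $\Sigma$ is winning for II, and let $\tau''$ be the part of
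$\Sigma$ which produces the moves $b(k)$. Every run by $\Sigma$ obeys $\tau$
and has its outcome in $C_{m+1}$. By $(*)$, $\tau''$ is a successor of $\tau$.
Choose $(\tau',\sigma')\in U$ with $\tau''\equiv_{m+1}\tau'$. By $(*)$ again,
supplement $\tau''$ so that all the resulting $(m+1)$-runs obey $\tau'$. Play
this strategy against $\sigma'$, and let $a$ be the sequence of moves of I.
When I plays $a$ against $\Sigma$, the outcome is again $a*\tau''$. So this run
satisfies (3), and $\Sigma$ loses it.
\end{proof}

\section{Certificates}\label{sec:cert}

To say that a strategy wins $\Gamma(\tau)$ is to make a
$\forall^{\R}\Sigma^1_\omega$ statement, and a projectively correct model may
be wrong about such a statement. We replace it by one about which the model
cannot be wrong.

For $k\ge1$, let $H_k\subseteq\R^2$ be the usual universal $\Sigma^1_k$ set. A
\emph{certificate} is a real $c$ coding a tuple
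$(m_c,\tau_c,\sigma_c,k_c,y_c)$, where $m_c$ and $k_c\ge1$ are integers and the
other entries are reals. Put
\[
U_c=\{c'\mid(y_c,c')\in H_{k_c}\}.
\]
We write $\Gamma(\tau,U_c)$ for the game determined by the pairs
$(\tau_{c'},\sigma_{c'})$ with $c'\in U_c$. We say that $c$ is a certificate
\emph{for} the $m$-node $\tau$ iff $m_c=m$ and $\tau_c=\tau$.

\begin{definition}
A certificate $c$ is \emph{locally correct} iff
\begin{itemize}
\item[(i)] $\tau_c$ is an $m_c$-node,
\item[(ii)] every $c'\in U_c$ is a certificate for a successor of $\tau_c$, and
$\sigma_{c'}$ is a strategy for I for $(m_c+1)$-runs, and
\item[(iii)] $\sigma_c$ is a winning strategy for I in $\Gamma(\tau_c,U_c)$.
\end{itemize}
It is \emph{valid} iff for every finite sequence $c=c_0,\dots,c_j$ with
$c_{i+1}\in U_{c_i}$ for $i<j$, the certificate $c_j$ is locally correct.
\end{definition}

So $c$ is valid iff it is locally correct and every member of $U_c$ is valid.

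\begin{lemma}\label{absolute}
Validity is absolute between $V$ and any projectively correct transitive model
of $\ZFC$ containing $z$.
\end{lemma}

\begin{proof}
Fix $j$ and the integers $m_{c_i},k_{c_i}$ for $i\le j$. Restricted to
sequences with these integers, the requirement in the definition is a
projective statement about $c$ and $z$. A formula for it is found recursively
from the integers. Validity is the conjunction of all these statements.
\end{proof}

\begin{lemma}\label{det}
If there is a chain, or there is a valid certificate for $\tau_0$, then $G$ is
determined.
\end{lemma}

\begin{proof}
By Lemma~\ref{chain} we may assume there is no chain. Let $c_0$ be a valid
certificate for $\tau_0$. We claim that $\sigma_{c_0}$ wins
$G=\Gamma(\tau_0)$.

If $c$ is valid and $\sigma_c$ does not win $\Gamma(\tau_c)$, then by
Lemma~\ref{merge}(a) there is $c'\in U_c$ such that $\sigma_{c'}$ does not win
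$\Gamma(\tau_{c'})$. This $c'$ is again valid. So if the claim failed we could
choose $c_{i+1}\in U_{c_i}$ for all $i$, and the nodes $\tau_{c_i}$ would form
a chain.
\end{proof}

\section{Climbing the Ladder}\label{sec:choice}

Let $M$ be a ladder mouse. By (F2), $\PD$ holds, so the last two sections
apply. Our goal is Lemma~\ref{step}. We first need two lemmas on the least
$n$-Woodin cardinal.

\begin{lemma}\label{cut}
Let $\delta$ be the least $n$-Woodin cardinal of $M$, and let
$\eta=(\delta^+)^M$. If $h\subseteq\Col(\omega,\eta)$ is $M$-generic, then
$\eta$ is a strong cutpoint of $M$ and $M[h]$ is a ladder mouse over a real.
\end{lemma}

\begin{proof}
The least level $Q$ which witnesses that $\delta$ is $n$-Woodin is
$M_n^\sharp(M|\delta)$. It projects to $\delta$, so $Q\lhd M|\eta$.

Suppose $E$ is on the $M$-sequence and $\kappa=\crit(E)\le\eta\le\lh(E)$. Since
$\eta$ is a successor cardinal of $M$, we have $\kappa\le\delta$ and
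$\eta<\lh(E)$, and $E$ is total on $M$. The ultrapower $\Ult(M,E)$ agrees with
$M$ below $\lh(E)$, and $\lh(E)$ is one of its cardinals. So in the ultrapower
$\delta$ is $n$-Woodin, as witnessed by $Q$, and both lie below $i_E(\kappa)$.
Hence $M$ has an $n$-Woodin cardinal below $\kappa$, a contradiction.

Now apply (F1). Every $k$-Woodin cardinal above $\eta$ remains so in $M[h]$.
\end{proof}

The iteration strategy of a rich mouse is not projective. But the part of it
which acts below one rung, without dropping, is projective.

\begin{lemma}\label{guided}
Let $N$ be a rich mouse satisfying $\ZFC$, with iteration strategy $\Sigma$ and
least $n$-Woodin cardinal $\delta$. Consider the countable normal trees on $N$
which have no drops and use only extenders below the images of $\delta$. The
set of codes for those which are according to $\Sigma$ is projective in any
code for $N$.
\end{lemma}

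\begin{proof}
Let $\cT$ be such a tree, of limit length, and let $\gamma=\delta(\cT)$. Call a
cofinal wellfounded branch $c$ \emph{guided} iff there is $R\lhd M^\cT_c$ such
that $R\unlhd M^\sharp_{n+1}(M(\cT))$ and some function witnessing that
$\gamma$ is not Woodin is definable over $R$. By (F2) this is a projective
notion. It is enough to show that if $\cT$ is by $\Sigma$, then
$b=\Sigma(\cT)$ is the unique guided branch.

The ordinal $\gamma$ is a cardinal of $M^\cT_b$, and $\gamma\le i_b(\delta)$.
Now $i_b(\delta)$ is the least $n$-Woodin cardinal of $M^\cT_b$. By
Lemma~\ref{rud}(b), $\gamma$ is not $(n+1)$-Woodin there. Since $M^\cT_b$ is
rich, it has a least level $S$ which is not $(n+1)$-small above $\gamma$, and
$\gamma$ is not Woodin in $S$.

Let $R\lhd S$ be the longest level which is either $M(\cT)$ or satisfies that
$\gamma$ is Woodin. A witness that $\gamma$ is not Woodin is definable over
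$R$, so $R$ projects to $\gamma$ or below. By tameness, $R$ is a mouse over
$M(\cT)$. It is sound, and $(n+1)$-small above $\gamma$. By (F2),
$R\unlhd M^\sharp_{n+1}(M(\cT))$. So $b$ is guided.

Suppose $c$ is guided, as witnessed by $R'$. The shorter of $R$ and $R'$ is a
proper initial segment of both $M^\cT_b$ and $M^\cT_c$. So these two models
share a witness that $\gamma$ is not Woodin. By (F4), $c=b$.
\end{proof}

Return to $z$ and $B$. For each $m$ fix $n(m)\ge1$ so that $\equiv_{m+1}$ has a
$\Sigma^1_{n(m)}(z)$ definition, valid in $\ZFC$. Put
$\eta_m^M=(\delta^+)^M$, where $\delta$ is the least $n(m)$-Woodin cardinal
of~$M$.

\begin{lemma}\label{step}
Let $M$ be a ladder mouse containing $z$ and an $m$-node $\tau$. Let
$h\subseteq\Col(\omega,\eta^M_m)$ be $M$-generic. Suppose every successor of
$\tau$ in $M[h]$ has a valid certificate in $M[h]$. Then $\tau$ has a valid
certificate in $M$.
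\end{lemma}

\begin{proof}
Write $n=n(m)$ and $\eta=\eta^M_m$, and let $\delta$ be the least $n$-Woodin
cardinal of $M$. Let $Q^*=M_n^\sharp(M|\delta)$, let $\kappa$ be the critical
point of its last extender, and put $Q=Q^*|\kappa$. Then $Q$ is a model of
$\ZFC$ in which $\delta$ is Woodin.

Let $\theta>\eta$ be inaccessible in $M$. There is such a $\theta$ below any
later rung. Put $N=M|\theta$. By Lemma~\ref{rud}(a), $N$ is rich. So by (F1)
and Lemma~\ref{cut}, $N[h]$ is a rich mouse, and is therefore projectively
correct. It has the same reals as $M[h]$. By Lemma~\ref{absolute} and the
homogeneity of the collapse,
\begin{equation}\tag{$\dagger$}
N\models\text{``$\Col(\omega,\eta)$ forces that every successor of $\tau$ has a
valid certificate.''}
\end{equation}

Working in $M$, take a countable elementary submodel of $N$ containing $z$,
$\tau$ and $\delta$. Let $\bar N$ be its collapse, and let
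$\bar\delta,\bar\eta,\bar Q$ be the collapses of $\delta,\eta,Q$. Then $\bar N$
is a rich mouse, and it has a code in $M$. Fix a strategy for $\bar N$.

Call $i:\bar N\to N'$ a \emph{rung iteration} iff it is the iteration map of a
countable normal tree, by this strategy, which has no drops and uses only
extenders below the images of $\bar\delta$. Let $U$ be the set of reals $c'$
such that for some rung iteration $i:\bar N\to N'$, and some $N'$-generic
$h'\subseteq\Col(\omega,i(\bar\eta))$, we have $c'\in N'[h']$ and
\[
N'[h']\models\text{``$c'$ is a valid certificate for a successor of $\tau$.''}
\]
By Lemma~\ref{guided}, $U$ is projective in parameters from $M$.

\medskip
\noindent\textbf{Claim 1.} \emph{Every $c'\in U$ is a valid certificate for a
successor of $\tau$.}

\smallskip
\noindent\emph{Proof of Claim 1.} The model $N'$ is a rich mouse, and
$i(\bar\eta)$ is a cardinal and a strong cutpoint of it. So $N'[h']$ is a rich
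mouse, and hence projectively correct. Apply Lemma~\ref{absolute}.

\medskip
\noindent\textbf{Claim 2.} \emph{For each successor $\tau''$ of $\tau$ there is
$c'\in U$ with $\tau_{c'}\equiv_{m+1}\tau''$.}

\smallskip
\noindent\emph{Proof of Claim 2.} By Lemma~\ref{rud}(c) there is a rung
iteration $i:\bar N\to N'$ such that $\tau''\in Q'[g]$, where $Q'=i(\bar Q)$
and $g$ is $Q'$-generic for $\Col(\omega,i(\bar\delta))$.

Every extension of $Q'$ by this forcing has the same reals as $M_n^\sharp(w)$,
where $w$ is a real coding $N'|i(\bar\delta)$ and the generic. By (F3) every
such extension is $\Sigma^1_n$-correct. So Lemma~\ref{hjorth} applies to $Q'$
and the thin relation $\equiv_{m+1}$.

Let $h'\subseteq\Col(\omega,i(\bar\eta))$ be $N'$-generic. Then $Q'$ is
countable in $N'[h']$, so $N'[h']$ contains a $Q'$-generic filter $g'$ for
$\Col(\omega,i(\bar\delta))$. By Lemma~\ref{hjorth} there is
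$\tau'\in Q'[g']\subseteq N'[h']$ with $\tau'\equiv_{m+1}\tau''$. This $\tau'$
is a successor of $\tau$, and $N'[h']$ knows it. By elementarity,
$(\dagger)$ holds of $N'$ and $i(\bar\eta)$. So $N'[h']$ has a real $c'$ which
it believes to be a valid certificate for $\tau'$. This $c'$ is in $U$, which
proves Claim 2.

\medskip
By the two claims and Lemma~\ref{merge}(b), II has no winning strategy in
$\Gamma(\tau,U)$. This game is projective, so I has one. Its parameters are in
$M$, and $M$ has the same reals as the projectively correct model $N$. So I has
a winning strategy $\sigma\in M$.

Choose $k$ and $y\in M$ with $U=\{c'\mid(y,c')\in H_k\}$, and let $c\in M$ code
$(m,\tau,\sigma,k,y)$. Then $c$ is locally correct. By Claim 1, it is valid.
\end{proof}

\begin{remark}
The proof uses only one rung, and $\delta$ need not be Woodin beyond $Q^*$.
What matters is that $\delta$ is a cardinal of $M$, so that an iteration below
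$\delta$ carries along the certificates found by all the later rungs.
\end{remark}

\section{Conclusions}\label{sec:concl}

We now combine Lemmas~\ref{det} and~\ref{step}. We prove a little more than
Theorem~\ref{mainA}, since the extra statement is needed for
Theorem~\ref{mainB}.

\begin{theorem}\label{final}
Let $L$ be a ladder mouse containing the real $z$. Let $P$ be either $V$, or a
projectively correct transitive model of $\ZFC$ in which $L$ is a countable
set. Then $P$ satisfies that all $\Pi^1_\omega(z)$ and $\Sigma^1_\omega(z)$
games are determined.
\end{theorem}

\begin{proof}
By (F2), $\PD$ holds in $V$, and so it holds in $P$. Thus Lemma~\ref{det} is
true in $P$. Fix $B$ and $G$ as in Section~\ref{sec:nodes}. The notions of
node, successor and valid certificate are absolute between $V$ and $P$. If
$\tau_0$ has a valid certificate in $L$, then $G$ is determined in $P$ by
Lemma~\ref{det}.

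Suppose it has none. We choose ladder mice $L_m$, countable in $P$, and
$m$-nodes $\tau_m\in L_m$, so that $z\in L_m$ and $\tau_m$ has no valid
certificate in $L_m$. Start with $L_0=L$. Given $L_m$ and $\tau_m$, take any
$h_m\in P$ which is $L_m$-generic for $\Col(\omega,\eta_m^{L_m})$, and put
$L_{m+1}=L_m[h_m]$. By Lemma~\ref{cut}, $L_{m+1}$ is a ladder mouse. By
Lemma~\ref{step}, some successor $\tau_{m+1}\in L_{m+1}$ of $\tau_m$ has no
valid certificate in $L_{m+1}$.

Iterability is used only to see that a choice is always possible. The
conditions on the choices are absolute to $P$, so the whole sequence can be
chosen in $P$. Thus $P$ has a chain, and again $G$ is determined in $P$ by
Lemma~\ref{det}.
\end{proof}

Theorem~\ref{mainA} is the case $P=V$. For its second sentence, note that any
countable union of projective sets is $\Sigma^1_\omega(z)$ for some $z$.

For optimality we need the main comparison result of \cite{Ru1}. An
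\emph{$\omega$-mouse} is a sound premouse which projects to $\omega$. No
iterability is implied by the term. Rudominer defines in \cite[\S5]{Ru1} a weak
form of iterability, $\Pi_{(2,0)}$-iterability, and shows that it is a
$\Pi_1(J_2(\R))$, that is $\Pi^1_\omega$, property of codes. The following is
the case $(\alpha,n)=(2,0)$ of the comparison theorem in \cite[\S7]{Ru1}.

\begin{theorem}[Rudominer]\label{comp}
Assume there are $\omega$ Woodin cardinals. Let $R$ be a countable, realizable
$\omega$-mouse, no initial segment of which is a ladder premouse. Then $R$ is
$\Pi_{(2,0)}$-iterable. If $N$ is any countable $\Pi_{(2,0)}$-iterable
$\omega$-mouse, then $R\unlhd N$ or $N\unlhd R$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Under our hypothesis $\Mld$ exists and is a mouse in our sense
\cite[\S3]{Ru2}. It is the least level of $M_\omega$ which is a ladder
premouse, and it projects to $\omega$. If $\Mld\lhd P$, then $\Mld$ is
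countable in $P$, and Theorem~\ref{final} applies.

Otherwise $P\lhd\Mld$, so no initial segment of $P$ is a ladder premouse. For
an $\omega$-mouse $N$, let $t(N)\in2^\omega$ be its first order theory, with
constants for its standard parameters. Then $N$ is isomorphic to the term model
of $t(N)$. Hence the set
\[
X=\{t(N)\mid N\text{ is a }\Pi_{(2,0)}\text{-iterable }\omega\text{-mouse}\}
\]
is $\Pi^1_\omega$. By projective correctness, $X^P=X\cap P$.

The levels of $P$ which project to $\omega$ are realizable. By
Theorem~\ref{comp} their theories belong to $X$, so $X^P$ is uncountable in
$P$. Conversely, suppose $t(N)\in X\cap P$. Choose $R\lhd P$ projecting to
$\omega$ with $N\in R$. Then $R\unlhd N$ is impossible, so $N\lhd R$ by
Theorem~\ref{comp}.

Thus, in $P$, the set $X$ is wellordered by the relation ``the term model of
$t$ is isomorphic to a proper initial segment of the term model of $t'$.'' This
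relation is $\Sigma^1_1$, and no perfect set is wellordered by a $\Sigma^1_1$
relation. So $P$ satisfies that $X$ is uncountable and has no perfect subset.
The perfect set game for $X$ is therefore not determined in $P$. Its payoff set
is $\Pi^1_\omega$, so $\Sigma^1_\omega$ determinacy fails in $P$.
\end{proof}

\begin{corollary}
Assume the hypothesis of Theorem~\ref{mainB}. For each $n$ there is a
transitive model of $\ZFC+\PD$ which has $k$-Woodin cardinals for all
$k\le n$, and in which some $\Sigma^1_\omega$ game is not determined.
\end{corollary}

\begin{proof}
Let $\theta$ be an inaccessible cardinal of $\Mld$ above an $n$-Woodin
cardinal. Then $\Mld|\theta$ is rich by Lemma~\ref{rud}(a), and so it is
projectively correct. Apply Theorem~\ref{mainB}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{mainA} is strictly weaker than that of
Theorem~\ref{old2}. Suppose $\delta$ is $n$-Woodin in a mouse $M$ for every
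$n$. By Lemma~\ref{rud}(b), for each $n$ the $n$-Woodin cardinals are cofinal
in $\delta$. So $M|\delta$ is a model of $\ZFC$ with ladders above each of its
ordinals among its proper initial segments.
\end{remark}

We end with the two problems left open by our results.

\begin{question}
Is it provable in $\ZFC$ that if all countable unions of projective sets are
determined, then there is an $\omega_1$-iterable ladder premouse over every
real?
\end{question}

\begin{question}
Which is the least mouse satisfying determinacy for the $\sigma$-algebra
generated by the projective sets?
\end{question}

\end{document}
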